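\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Individual rates in quantizer design]{On the slowest learning curve of a single source in empirical quantizer design}
\author{Claude}
\date{Autonomous unpublished manuscript}

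\begin{abstract}
A quantizer with $k\ge 2$ codewords, designed from $n$ samples of a bounded source in $\RR^d$, has minimax excess distortion of order $n^{-1/2}$. We determine how slow the convergence can be when the source is not allowed to change with $n$. For empirical $k$-means the answer is an integral test: for a non-increasing sequence $(a_n)$, some source forces an excess distortion of at least $a_n/\sqrt n$ for all large $n$ if and only if $\sum a_n/n<\infty$. Against the best design, the largest cumulative excess that one source can force for all large $N$ is $\sqrt N\,(\log N)^{-1-3/(2d)+o(1)}$. In particular, empirical $k$-means is not optimal in this sense.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k\ge2$ and $d\ge1$. Denote by $B_\varrho$ the closed ball of radius $\varrho$ about the origin of $\RR^d$, and let $B=B_1$. A \emph{source} is a Borel probability measure $\mu$ on $B$, and a \emph{codebook} is a tuple $c=(c_1,\dots,c_k)\in B^k$. The loss, the distortion and the redundancy of $c$ are
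$$\ell_c(x)=\min_i|x-c_i|^2,\qquad D_\mu(c)=\int\ell_c\,d\mu,\qquad \Delta_\mu(c)=D_\mu(c)-\min D_\mu .$$
Codewords outside $B$ are of no use, since projecting them onto $B$ does not increase the loss. A \emph{design} is a sequence $q=(q_n)$ of measurable, possibly randomized, maps from $B^n$ to $B^k$. If $X_1,X_2,\dots$ are independent with law $\mu$, we write
$$J_n(q,\mu)=\EE\,\Delta_\mu\big(q_n(X_1,\dots,X_n)\big)\qquad\text{and}\qquad R_N(q,\mu)=\sum_{n=1}^N J_n(q,\mu).$$
Thus $J_n$ is the learning curve, and $R_N$ is the total excess distortion of a quantizer that is redesigned after each observation. A design is \emph{empirically optimal} if $q_n$ minimizes the distortion of the empirical measure $\mu_n$. This is the method of $k$-means.

The minimax rate is known. Empirically optimal designs satisfy
\begin{equation}\label{eq:minimax}
\sup_\mu J_n(q,\mu)\le C/\sqrt n
\end{equation}
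(see \cite{LLZ,BDL}), and P.~Bartlett, T.~Linder and G.~Lugosi \cite{BLL} showed that no design improves on this order; see also \cite{An}. Their lower bound, however, uses a new source for each $n$.

The \emph{individual} rates, those of a fixed source, were studied by A.~Antos, L.~Gy\"orfi and A.~Gy\"orgy \cite{AGG}. They obtained $J_n=O(1/n)$ for finitely supported sources, which include all those used in \cite{BLL}. They also obtained $J_n=O(\log n/n)$ under regularity conditions such as the one of D.~Pollard \cite{Po}. C.~Levrard \cite{Le} removed the logarithm under Pollard's condition, in response to the question of how far the rate $1/n$ extends. Non-regular examples exist \cite{SB}, but we know of no published lower bound for a fixed source that comes close to \eqref{eq:minimax}. This leaves the following problem.

\begin{question}\label{q:main}
How slow a rate can a single source force, against empirical $k$-means or against an arbitrary design?
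\end{question}

For binary classification with an infinite class of finite VC dimension, S.~Hanneke and M.~Xu \cite{HX} proved that the individual rate of empirical risk minimization is exactly $o(n^{-1/2})$; arbitrary learners are treated in \cite{HM}. Lower bounds of this kind hold along a subsequence of sample sizes, which may be very sparse. We shall obtain the corresponding statement for quantizers, but our main concern is with the rates that a source can sustain at \emph{all} large sample sizes. For arbitrary designs this requires some care.

\begin{example}\label{ex:guess}
Cover $B^k$ by $2^j$ closed sets of diameter $O(2^{-j/(kd)})$. As $n$ runs through $[2^j,2^{j+1})$, let $q_n$ minimize the empirical distortion over each of these sets in turn. One of the sets contains an optimal codebook. By Lemma~\ref{le:chain} below, every source therefore has $J_n\le Cn^{-1/2-1/(kd)}\sqrt{\log n}$ for infinitely many $n$.
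\end{example}

Occasional correct guesses of this kind say nothing about the quality of a design. So, as A.~Antos and G.~Lugosi \cite{AL} did for classification, we measure arbitrary designs by the cumulative quantity $R_N$. We answer both parts of Question~\ref{q:main}, for all $k$ and $d$.

\section{Main results}

\subsection{Empirically optimal designs}
Our first theorem shows that, for any one source, the bound \eqref{eq:minimax} can be nearly attained only on a bounded number of dyadic ranges of $n$. It also characterizes the rates that can be sustained.

\begin{maintheorem}\label{teo:A}
Let $q$ be an empirically optimal design.
\begin{itemize}
\item[$(a)$] There is $C=C(k,d)$ such that every source $\mu$ satisfies
$$\sum_{n=1}^\infty\frac{J_n(q,\mu)}{\sqrt n}\le C\qquad\text{and}\qquad \lim_{n\to\infty}\sqrt n\,J_n(q,\mu)=0 .$$
\item[$(b)$] Let $(a_n)$ be positive and non-increasing. There is a source $\mu$ with $J_n(q,\mu)\ge a_n/\sqrt n$ for all large $n$ if and only if $\sum_n a_n/n<\infty$.
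\end{itemize}
\end{maintheorem}

For instance, the rate $n^{-1/2}(\log n)^{-1-\gamma}$ can be sustained for each $\gamma>0$, whereas $n^{-1/2}(\log n)^{-1}$ cannot. The proof of $(a)$ uses only that the loss is bounded and Lipschitz in a parameter ranging over a compact subset of a Euclidean space. It therefore applies to empirical risk minimization in any such model.

\subsection{Arbitrary designs}
Set
$$\beta_d=1+\frac{3}{2d}.$$

\begin{maintheorem}\label{teo:B}
Let $q$ be any design.
\begin{itemize}
\item[$(a)$] For every $\beta>\beta_d$ there is a source $\mu$ such that
$$R_N(q,\mu)\ge \sqrt N\,(\log N)^{-\beta}\qquad\text{for all large }N.$$
\item[$(b)$] For every sequence $a_n\to0$ there is a source with $J_n(q,\mu)\ge a_n/\sqrt n$ for infinitely many $n$. There is also a source with $R_N(q,\mu)\ge a_N\sqrt N$ for infinitely many $N$.
\end{itemize}
\end{maintheorem}

The exponent $\beta_d$ cannot be lowered.

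\begin{maintheorem}\label{teo:C}
There are a randomized design $q$ and a constant $C=C(k,d)$ such that every source $\mu$ satisfies
$$R_N(q,\mu)\le C\sqrt N\,(\log N)^{-\beta_d}(\log\log N)^{10}\qquad\text{for infinitely many }N.$$
\end{maintheorem}

By Theorem~\ref{teo:B}$(b)$, this bound cannot be required for all large $N$. The three theorems combine as follows.

\begin{corollary}
For a design $q$, let $\beta(q)$ be the infimum of the numbers $\beta$ such that some source has $R_N(q,\mu)\ge\sqrt N(\log N)^{-\beta}$ for all large $N$. Then $\beta(q)=1$ for every empirically optimal design, whereas
$$\max_q\,\beta(q)=1+\frac3{2d}.$$
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{teo:A} and the inequality $\sum_NR_NN^{-3/2}\le3\sum_nJ_n/\sqrt n$. The second follows from Theorems~\ref{teo:B} and~\ref{teo:C}.
\end{proof}

We do not determine the factors of lower order for the best design, and we make no claim about its computational cost.

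\subsection{The methods}
The exponent $\beta_d$ has the following origin. Suppose that a source has a $d$-dimensional family of optimal codebooks. A perturbation that $n$ samples cannot detect can spoil a cell of diameter $s$ in this family by the amount $s^{3/2}/\sqrt n$, and the cell can be chosen so that the design falls into it with probability $s^d$. One cell is used up in each dyadic range of $n$. The volumes $s^d$ must therefore be summable, which suggests taking $s^d$ close to $1/\log n$.

Several ingredients come from earlier work. In Theorem~\ref{teo:A} we describe the error of a minimizer through a penalized Gaussian supremum, as is done for least squares in \cite{Ch2}, and we use Lindeberg's method with a smoothed maximum \cite{Ch1}. Theorem~\ref{teo:B} superposes one extremal object per scale with summable weights, a device used for the quantization of measures in \cite{BB,CP}. Theorem~\ref{teo:C} uses a packing argument of the type in \cite{CW} and ridge leverage scores \cite{AM}. The exponent $3/(2d)$ is familiar from approximation by ridge functions \cite{SX}.

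\subsection{Organization of the paper}
Section~\ref{se:basic} collects the common tools and constructs a source with many optimal codebooks. Theorems~\ref{teo:A}, \ref{teo:B} and \ref{teo:C} are proved in Sections~\ref{se:A}, \ref{se:B} and \ref{se:C}.

\section{Basic definitions and tools}\label{se:basic}

The letters $C$ and $\kappa$ denote large and small positive constants, which may change from line to line. In upper bounds they depend only on $k$ and $d$. In lower bounds they may also depend on the fixed data of the construction, but never on the sample size, level or stage.

\subsection{The empirical process}
Put $\|c-c'\|=\max_i|c_i-c'_i|$. On $B$ we have $0\le\ell_c\le4$ and $|\ell_c-\ell_{c'}|\le4\|c-c'\|$. Let
$$G_n(c)=\sqrt n\,\big(D_\mu(c)-D_{\mu_n}(c)\big),$$
and let $G$ be a continuous centered Gaussian process on $B^k$ with the same covariance.

\begin{lemma}\label{le:chain}
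Let $Z$ be $G_n$ or $G$. For $0<\delta\le2$ and $x\ge1$, with probability at least $1-Ce^{-x^2}$,
$$\sup_c|Z(c)|\le Cx\quad\text{and}\quad\sup_{\|c-c'\|\le\delta}|Z(c)-Z(c')|\le C\delta\big(\sqrt{\log(4/\delta)}+x\big).$$
\end{lemma}

\begin{proof}
By Hoeffding's inequality, $Z(c)$ is sub-Gaussian with bounded parameter, and $Z$ has sub-Gaussian increments for the metric $C\|c-c'\|$. Apply Dudley's tail bound \cite[Section~8.1]{Ve} to the balls of radius $2\delta$ about the points of a $\delta$-net, and take a union bound over these $(C/\delta)^{kd}$ balls. The first estimate follows from the case $\delta=2$.
\end{proof}

\subsection{Reduction to two codewords}
For the lower bounds we may work in a ball of any fixed radius, because a dilation multiplies all distortions by a constant.

Given $\varrho$, choose points $x_0=0,x_1,\dots,x_{k-2}$ at mutual distances at least $100k\varrho$. For a codebook $c$, let $c^\circ$ be the pair obtained by projecting onto $B_\varrho$ the two codewords closest to the origin.

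\begin{lemma}\label{le:reduce}
Let $\nu$ be a probability measure on $B_\varrho$, and let $\mu=p_0\nu+\sum_{i\ge1}p_i\delta_{x_i}$ be a probability measure with all $p_i\ge1/(2k)$. Then $\Delta_\mu(c)\ge p_0\Delta_\nu(c^\circ)$, where the right-hand side refers to codebooks of size two.
\end{lemma}

\begin{proof}
Clearly $\min D_\mu\le p_0\min D_\nu$, so it suffices to show that $D_\mu(c)\ge p_0D_\nu(c^\circ)$. If some $x_i$ has no codeword within distance $20k\varrho$, then
$$D_\mu(c)\ge(19k\varrho)^2/(2k)\ge4\varrho^2\ge D_\nu(c^\circ).$$
Otherwise at most two codewords lie in $B_{22k\varrho}$, and the codeword nearest to any point of $B_\varrho$ is one of them.
\end{proof}

\subsection{Two codewords and hyperplanes}
Let $\nu$ be a probability measure on $B_\varrho$ with mean zero. For a hyperplane $H=\{x:\langle x,e\rangle=\tau\}$ with $|e|=1$, define
$$U_\nu(H)=\int|\langle x,e\rangle-\tau|\,d\nu(x)\qquad\text{and}\qquad V_\nu(H)=\sqrt{1+\tau^2}-U_\nu(H).$$
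We only consider the compact set of hyperplanes that meet $B_\varrho$. Write a pair in $B_\varrho$ as $c=(\xi-\delta e,\xi+\delta e)$ with $\delta\ge0$, and let $H_c$ be the hyperplane through $\xi$ with normal $e$. If $\delta=0$, any fixed $e$ will do.

\begin{lemma}\label{le:pair}
If $V_\nu\ge0$ and $V_\nu$ has a zero, then $\Delta_\nu(c)\ge V_\nu(H_c)$ for every pair $c$.
\end{lemma}

\begin{proof}
With $\tau=\langle\xi,e\rangle$ we have $\ell_c(x)=|x-\xi|^2+\delta^2-2\delta|\langle x,e\rangle-\tau|$. Writing $U=U_\nu(H_c)$, we get
$$D_\nu(c)=\int|x|^2d\nu-1+(|\xi|^2-\tau^2)+(\delta-U)^2+(1+\tau^2-U^2).$$
The three brackets are non-negative, and the last one is at least $V_\nu(H_c)$. All three vanish if we take a zero of $V_\nu$ and set $\xi=\tau e$ and $\delta=U$.
\end{proof}

We shall perturb measures by second derivatives of compactly supported functions. This changes neither the mass nor the mean. For $\varphi\in C_c^\infty(\RR^d)$ and a unit vector $v$, integration by parts gives
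\begin{equation}\label{eq:parts}
\int|\langle x,e\rangle-\tau|\,\partial_v^2\varphi(x)\,dx=2\langle e,v\rangle^2\int_H\varphi .
\end{equation}
In particular, subtracting $\partial_v^2\varphi\,dx$ with $\varphi\ge0$ does not decrease $V_\nu$.

\subsection{A source with many optimal codebooks}
We truncate Student's law with two degrees of freedom; see \cite{Jo} for the special properties of this law.

\begin{lemma}\label{le:flat}
There is a compactly supported probability measure $\nu_0$ on $\RR^d$ with mean zero such that $\nu_0\ge\kappa\,dx$ on $B_3$, $V_{\nu_0}(H)=0$ if $|\tau|\le1$, and $V_{\nu_0}(H)>0$ if $|\tau|>1$.
\end{lemma}

\begin{proof}
Let $Y$ have density proportional to $(1+|x|^2)^{-(d+2)/2}$. Each $\langle Y,e\rangle$ has density $\frac12(1+s^2)^{-3/2}$, so $\EE|\langle Y,e\rangle-\tau|=\sqrt{1+\tau^2}$. Define $Y_b$ by keeping the direction of $Y$ and, on the event $|Y|>b$, replacing $|Y|$ by $\EE\big[|Y|\bigm||Y|>b\big]$. Then $Y_b$ is a bounded conditional expectation of $Y$. By Jensen's inequality,
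$$\chi_b(\tau):=\sqrt{1+\tau^2}-\EE|\langle Y_b,e\rangle-\tau|\ge0 .$$
This even function does not depend on $e$. It is positive exactly when $H$ crosses the ray $\{rY/|Y|:r>b\}$ with positive probability. If $d=1$, this means $|\tau|>b$, and we let $\nu_0$ be the average of the laws of $Y_1$ and $Y_3$.

If $d\ge2$, then $\chi_b(0)=0$ and $\chi_b>0$ elsewhere. On $[-2,2]$, the function $\chi_b''/2$ is a difference of two mixtures, of mass at most one, of functions $r^{-1}g(\tau/r)$ with $r\ge b$. Here $g$ is the marginal density of the uniform law on the unit sphere, which is smooth near $0$. Hence $\chi_b\to0$ in $C^\infty[-2,2]$ as $b\to\infty$.

Take an even $\zeta\in C_c^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$ and $0\le\zeta<1$ elsewhere, and put $h=\frac12(\zeta\chi_b)''$. Since $h$ is even, the Paley--Wiener theorem shows that $\xi\mapsto\hat h(|\xi|)$ is the Fourier transform of a smooth radial function $f$ supported in $B_2$. All marginals of $f$ equal $h$, and $\|f\|_\infty\le C\|h\|_{C^{d+1}}$. For large $b$, let $\nu_0$ be the law of $Y_b$ plus $f\,dx$. This is a probability measure that dominates $\kappa\,dx$ on $B_3$, and $V_{\nu_0}=(1-\zeta)\chi_b$.
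\end{proof}

We fix $\varrho\ge3$ such that $\nu_0$ is supported in $B_\varrho$.

\begin{lemma}\label{le:change}
Let $\nu$ and $\nu'=\nu+f\,dx$ be probability measures. Assume that $\nu\ge\kappa_0\,dx$ on $B_3$, that $f$ is supported in $B_3$, and that $|f|\le\kappa_0$ and $\|f\|_2^2\le C_0/n$. Then, for every $\gamma>0$ and every event $A$ determined by $n$ samples and independent randomness,
$$\PP_\nu(A)\ge\kappa\,\PP_{\nu'}(A)^{1+\gamma},\qquad \kappa=\kappa(\kappa_0,C_0,\gamma).$$
\end{lemma}

\begin{proof}
We have $d\nu'/d\nu=1+g$ with $|g|\le1$, $\int g\,d\nu=0$ and $\int g^2d\nu\le C_0/(\kappa_0n)$. For $p=1+1/\gamma$, Taylor's formula gives $\int(1+g)^pd\nu\le1+C/n$. So the likelihood ratio of $n$ samples is bounded in $L^p$, and H\"older's inequality applies.
\end{proof}

\section{Proof of Theorem~\ref{teo:A}}\label{se:A}

\subsection{Summability}
For $t\ge0$ define
$$\Psi_n(t)=\EE\max_c\big(G_n(c)-t\Delta_\mu(c)\big),\qquad\Psi(t)=\EE\max_c\big(G(c)-t\Delta_\mu(c)\big).$$
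The function $\Psi$ is non-increasing. Evaluation at an optimal codebook and Lemma~\ref{le:chain} give $0\le\Psi\le C$.

An empirically optimal codebook maximizes $G_n-\sqrt n\,\Delta_\mu$. Using it as a competitor in $\Psi_n(\sqrt n/2)$, we obtain
\begin{equation}\label{eq:compete}
\Psi_n(\sqrt n/2)\ge\Psi_n(\sqrt n)+\tfrac12\sqrt n\,J_n .
\end{equation}

\begin{lemma}\label{le:lind}
$|\Psi_n(t)-\Psi(t)|\le Cn^{-1/7}$ for $0\le t\le\sqrt n$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a $1/n$-net of $B^k$ with $\log|\mathcal N|\le C\log(2n)$. By Lemma~\ref{le:chain} and the Lipschitz bound on $\Delta_\mu$, restricting the maxima to $\mathcal N$ changes both expectations by at most $C/\sqrt n$. Put $\theta=n^{1/6}$ and
$$F(z)=\theta^{-1}\log\sum_{c\in\mathcal N}\exp\big(\theta(z_c-t\Delta_\mu(c))\big).$$
This differs from the maximum over $\mathcal N$ by at most $\theta^{-1}\log|\mathcal N|$. The third derivative of $F$ in a direction $v$ is $\theta^2$ times a third central moment of the coordinates of $v$. Its modulus is thus at most $8\theta^2\|v\|_\infty^3$.

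Both $G_n$ and $G$ are distributed as $n^{-1/2}$ times a sum of $n$ independent centered vectors. The summands have the same covariance, and their supremum norms have bounded third moments. Exchanging them one at a time and applying Taylor's formula gives $|\EE F(G_n)-\EE F(G)|\le C\theta^2n^{-1/2}$. The total error is at most $Cn^{-1/6}\log(2n)$.
\end{proof}

By \eqref{eq:compete} and Lemma~\ref{le:lind},
$$\sqrt n\,J_n\le2\big(\Psi(\sqrt n/2)-\Psi(\sqrt n)\big)+Cn^{-1/7}.$$
The right-hand side tends to zero because $\Psi$ has a limit at infinity. Dividing by $n$ and grouping the terms with $4^j\le n<4^{j+1}$, we get
$$\sum_n\frac{J_n}{\sqrt n}\le C+6\sum_{j\ge0}\big(\Psi(2^{j-1})-\Psi(2^{j+1})\big)\le C+12\Psi(0).$$
This proves $(a)$, and also the necessity of the condition in $(b)$.

\subsection{A source with a prescribed rate}
Assume that $\sum a_n/n<\infty$, so that $\sum_ja_{4^j}<\infty$. We first treat $k=2$ and $d=1$, where a hyperplane is a point $t\in\RR$. Choose numbers $\alpha_j\ge\kappa j^{-2}$, $j\ge1$, with
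$$\sum_j\alpha_j\le\tfrac12\qquad\text{and}\qquad\alpha_j/a_{4^{j-1}}\to\infty,$$
and set $b_j=\sum_{i\ge j}\alpha_i$. Let $S$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/2,\infty)$. Define an even function $\varphi$ on $[-1,1]$ by $\varphi(0)=0$ and
$$\varphi'(t)=\sigma\sum_{j\ge1}2^{-j}S\Big(\frac{t-b_{j+1}}{\alpha_j}\Big),\qquad t\ge0 .$$
The series converges with all its derivatives, and each term vanishes near $0$. So $\varphi$ extends to a non-negative function in $C_c^\infty(-2,2)$, proportional to $\sigma$. We have
\begin{equation}\label{eq:phi}
0\le\varphi'\le\sigma2^{1-j}\ \text{ on }[0,b_j]\qquad\text{and}\qquad\varphi(b_j)\ge\sigma2^{-j-1}\alpha_j .
\end{equation}

For small $\sigma>0$, the measure $\nu=\nu_0-\varphi''dx$ is a probability measure that dominates $\kappa\,dx$ on $B_3$. By \eqref{eq:parts}, $V_\nu=V_{\nu_0}+2\varphi$. This function vanishes at $0$ and is bounded away from zero for $|t|\ge1/2$. By Lemma~\ref{le:pair}, for large $j$,
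\begin{equation}\label{eq:outside}
\Delta_\nu(c)\ge\sigma2^{-j}\alpha_j\qquad\text{if the midpoint of $c$ is not in }[-1/2,b_j).
\end{equation}

For a probability measure $\omega$ on $[-\varrho,\varrho]$, the least distortion of a pair with midpoint $t$ is
$$\Phi_\omega(t)=\int(x-t)^2d\omega-U_\omega(t)^2,\qquad U_\omega(t)=\int|x-t|\,d\omega .$$
If $m_\omega$ is the mean and $F_\omega$ is the distribution function, then
$$\Phi_\omega'=2(t-m_\omega)-2U_\omega(2F_\omega-1)$$
almost everywhere. Hence there is $C_1=C_1(\varrho)$ such that
\begin{equation}\label{eq:stab}
|\Phi_\omega'-\Phi_{\tilde\omega}'|\le C_1\|F_\omega-F_{\tilde\omega}\|_\infty\qquad\text{a.e. on }[-1/2,1/2].
\end{equation}

Let $4^{j-1}<n\le4^j$ and $\ep=n^{-1/2}$. On $[-1/2,1/2]$ we have
$$U_\nu=\sqrt{1+t^2}-2\varphi,\qquad\Phi_\nu=\mathrm{const}+4\varphi\big(\sqrt{1+t^2}-\varphi\big).$$
If $\sigma$ is small, then $U_\nu\ge3/4$ there, $\Phi_\nu'\le0$ on $[-1/2,0]$, and \eqref{eq:phi} gives $\Phi_\nu'\le\ep$ on $[0,b_j]$.

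Now take $\psi\in C_c^\infty(-2,2)$ with $\psi(t)=t$ on $[-1/2,1/2]$. Put $K=C_1+2$ and $\tilde\nu=\nu+K\ep\psi''dx$, which is a probability measure for large $n$. On $[-1/2,1/2]$ we have $U_{\tilde\nu}=U_\nu+2K\ep t$. Since $|U_\nu'|\le1$, on $[-1/2,b_j]$ we get
$$\Phi_{\tilde\nu}'=\Phi_\nu'-4K\ep(U_\nu+tU_\nu')-8K^2\ep^2t\le(1-K)\ep+4K^2\ep^2 .$$

Let $A$ be the event that the empirical distribution function is uniformly within $\ep$ of $F_{\tilde\nu}$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma} gives $\PP_{\tilde\nu}(A)\ge1-2e^{-2}$. So $\PP_\nu(A)\ge\kappa$ by Lemma~\ref{le:change}. On $A$, for large $n$, inequality \eqref{eq:stab} shows that the function $\Phi$ of the empirical measure is strictly decreasing on $[-1/2,b_j]$. No empirically optimal pair then has its midpoint in $[-1/2,b_j)$.

By \eqref{eq:outside}, there are numbers $K_n\to\infty$ with the following property: for all large $n$, with probability at least $\kappa$, \emph{every} empirically optimal pair has redundancy at least $K_na_n/\sqrt n$.

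For general $d$, place $\nu$ on a coordinate axis. Projecting a pair onto this axis increases no loss, so the property persists. For general $k$, take $\mu$ as in Lemma~\ref{le:reduce} with all $p_i=1/(k-1)$. With probability tending to one, each of the $k-1$ components receives at least $n/(2k)$ sample points. Lemma~\ref{le:reduce}, applied to $\mu_n$, then shows that $q_n^\circ$ is empirically optimal for the $m\le n$ points drawn from $\nu$. We condition on $m$, apply the same lemma to $\mu$, and use $a_m/\sqrt m\ge a_n/\sqrt n$. This gives $\sqrt nJ_n/a_n\to\infty$, which survives the dilation into $B$. The proof of Theorem~\ref{teo:A} is complete.

\section{Proof of Theorem~\ref{teo:B}}\label{se:B}

A sample from the measure $\mu$ of Lemma~\ref{le:reduce}, with equal weights, can be simulated from a sample of the same size from $\nu$. So any design $q$ yields a randomized design $q^\circ$ with two codewords such that $J_n(q,\mu)\ge J_n(q^\circ,\nu)/(k-1)$ for all $\nu$ on $B_\varrho$. Constant factors do not affect the statement, and we may assume that $k=2$.

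\subsection{A Cantor set of optimal hyperplanes}
Write $x=(z,y)\in\RR^{d-1}\times\RR$, and fix affinely independent points $z_1,\dots,z_d$ with $|z_i|<1/2$. We identify an affine function $t$ on $\RR^{d-1}$ with its graph, and also with the vector $(t(z_1),\dots,t(z_d))\in\RR^d$. Define
$$T\varphi(t)=\int\varphi\big(z,t(z)\big)\,dz .$$
When $d=1$ there is no variable $z$, and $T\varphi=\varphi$. By \eqref{eq:parts}, subtracting $\partial_y^2\varphi\,dx$ from a measure adds $2|e_d|\,T\varphi(t)$ to $V(t)$, where $e_d$ is the last coordinate of the unit normal. Let $\mathcal U$ be the open set of those $t$ that have slope less than $1$ and satisfy $|t(z)|<1/2$ for $|z|\le1$. On $\mathcal U$ we have $2|e_d|\ge1$.

Fix $\gamma\in(0,1/10)$, and let $s_0$ be sufficiently small in terms of $\gamma$ and $d$. Put
$$s_{l+1}=s_l^{1+\gamma},\qquad\rho_l=s_l^{1-\gamma^2},\qquad r_l=s_l^{1-2\gamma^2}.$$
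Let $K_0=[0,s_0]$. To obtain $K_{l+1}$, place in the middle third of each interval of $K_l$ as many closed intervals of length $s_{l+1}$ as possible, with centers $r_{l+1}$ apart. Their number is at least $s_l/(6r_{l+1})\ge(s_l/s_{l+1})^{1-5\gamma}$.

The set $\Lambda_l=K_l^d\subset\mathcal U$ consists of $M_l$ cubes, which we call the cubes of level $l$. Their centers are $r_l$-separated, and
\begin{equation}\label{eq:count}
(s_0/s_l)^{d(1-5\gamma)}\le M_l\le s_l^{-d}.
\end{equation}
The set $\Lambda=\bigcap_l\Lambda_l$ carries a probability measure that gives mass $1/M_l$ to each cube of level $l$.

\begin{lemma}\label{le:margin}
There is a probability measure $\nu_1$ on $B_\varrho$ with mean zero such that $\nu_1\ge\kappa\,dx$ on $B_3$, $V_{\nu_1}=0$ on $\Lambda$, and $V_{\nu_1}\ge\kappa s_l^{d+2}$ outside $\Lambda_l$, for every $l$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the interior of $B_3$ with all hyperplanes in $\Lambda_0$ removed. Take a smooth $\varphi_*\ge0$ that is positive exactly on $\Omega$. If a hyperplane with $|\tau|\le1$ misses $\Omega$, then its intersection with $B_3$ lies in $\{|y|\le Cs_0\}$, and so it belongs to $\mathcal U$. By compactness, $V_{\nu_0}(H)+\int_H\varphi_*$ is bounded away from zero outside $\mathcal U$. It vanishes on $\Lambda_0$.

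Choose $g_l\in C_c^\infty(-1,1)$ with $g_l\ge0$ and $|g_l''|\le Cs_l^{-2}$. We require that $g_l=0$ on the middle halves of the intervals of $K_l$, and that $g_l=1$ on $[-1/2,1/2]$ outside their middle two thirds. Let $w_{l,i}\le Cs_l^{1-d}$ be a smooth probability density supported within distance $s_l/12$ of $z_i$, and set
$$\varphi_l(z,y)=g_l(y)\sum_{i=1}^dw_{l,i}(z).$$
Then $T\varphi_l=0$ on $\Lambda_{l+1}$, $T\varphi_l\ge1$ on $\mathcal U\setminus\Lambda_l$, and $|\partial_y^2\varphi_l|\le Cs_l^{-d-1}$. By \eqref{eq:parts}, for small $\sigma>0$ the measure
$$\nu_1=\nu_0-\sigma\Big(\nabla^2\varphi_*+\sum_{l\ge0}s_l^{d+2}\,\partial_y^2\varphi_l\Big)dx$$
has the required properties.
\end{proof}

\subsection{Spoiling one cube}
We next raise $V$ on a single cube. The other ties have to be preserved exactly, since they will be needed at arbitrarily large sample sizes.

\begin{lemma}\label{le:kill}
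For every cube $Q$ of level $l\ge1$ there is a continuous function $f_Q$, supported in $B_3$ and with vanishing integral and first moments, such that
$$\|f_Q\|_2\le Cs_l^{-3/2},\qquad\|f_Q\|_\infty\le Cs_l^{-2},$$
and, for every hyperplane $H$,
\begin{equation}\label{eq:kill}
\Big|\int|\langle x,e\rangle-\tau|\,f_Q(x)\,dx-2|e_d|\,\one_Q(H)\Big|\le Cs_l^{-d-4}\,V_{\nu_1}(H).
\end{equation}
\end{lemma}

\begin{proof}
Fix integers $m\ge(2d+7)/\gamma^2$ and $m'\ge m+d/\gamma^2$. The constants in the first two steps do not depend on $s_0$.

\smallskip
\noindent\emph{Step 1: building blocks.} We claim that for each monomial $p$ on $\RR^d$ there is $\varphi\in C_c^\infty(\{|z|<1\}\times\RR)$ such that
$$T\varphi=p\ \text{ on }[-1,1]^d,\qquad|\partial^\alpha T\varphi(t)|\le C(1+|t|)^{-m'}\ \text{ for }|\alpha|\le m .$$
Let $p$ have degree $n$, and look for $\varphi=w(z)\psi(y)$. Take $\psi\in C_c^\infty(\RR)$ equal to $y^n$ on a large interval, and adjust it outside this interval so that its moments of order less than $m'$ vanish. On $[-1,1]^d$ we then have $T\varphi(t)=\int w(z)t(z)^ndz$. The linear forms $t\mapsto t(z)$ with $|z|<1$, together with their multiples, contain an open set of linear forms. So their $n$-th powers span the homogeneous polynomials of degree $n$, and a suitable $w$ yields $p$.

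For the decay, write $t(z)=\langle a,z\rangle+b$. If $|b|>|a|+C$, then $T\varphi(t)=0$. Otherwise we use that $\psi$ is the $m'$-th derivative of a compactly supported function. Integrating by parts $m'$ times in the direction $a$ gives $|T\varphi(t)|\le C|a|^{-m'}$. The derivatives of $T\varphi$ are integrals of the same form. This proves the claim.

Given $t_0\in\Lambda_0$ and small $\rho$, the rescaled block $\varphi\big(z,(y-t_0(z))/\rho\big)$ is supported in $B_3$, and its transform is $T\varphi((t-t_0)/\rho)$. Its second derivative in $y$ has $L^2$ norm $O(\rho^{-3/2})$ and supremum norm $O(\rho^{-2})$.

\smallskip
\noindent\emph{Step 2: successive corrections.} For a function $F$ that is smooth on each cube of level $j$, put
$$\|F\|_{(j)}=\max_{|\alpha|\le m}\ \rho_j^{|\alpha|}\sup_{\Lambda_j}|\partial^\alpha F| .$$
Start with $F_l=\one_Q$ on $\Lambda_l$, so that $\|F_l\|_{(l)}=1$. Suppose that $F_j$ is given. At the center of each cube of level $j$, take the linear combination of blocks of scale $\rho_j$ whose transform equals, on that cube, the Taylor polynomial of $F_j$ of degree $m-1$. Its coefficients are at most $\|F_j\|_{(j)}$ in modulus. Let $\phi_j$ be the sum of these combinations over all cubes, and set $F_{j+1}=F_j-T\phi_j$ on $\Lambda_j$.

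On each cube, $F_{j+1}$ consists of a Taylor remainder and the tails of the other blocks. Since $s_j/\rho_j=\rho_j/r_j=s_j^{\gamma^2}$, for $|\alpha|\le m$ we obtain on $\Lambda_j$
\begin{align*}
|\partial^\alpha F_{j+1}|&\le C\|F_j\|_{(j)}\Big(\rho_j^{-m}s_j^{m-|\alpha|}+M_j(\rho_j/r_j)^{m'}\rho_j^{-|\alpha|}\Big)\\
&\le C\|F_j\|_{(j)}\,s_j^{2d+7-|\alpha|}\ \le\ \|F_j\|_{(j)}\,s_{j+1}^{d+3}\,s_j^{-|\alpha|}.
\end{align*}
As $\rho_{j+1}\le s_j$, induction gives $\|F_{j+1}\|_{(j+1)}\le s_{j+1}^{d+3}$, and also $|F_{j+1}|\le s_{j+1}^{d+3}$ on $\Lambda_j$, for all $j\ge l$. Therefore, for $j>l$,
$$\|\partial_y^2\phi_j\|_\infty\le CM_j\rho_j^{-2}s_j^{d+3}\le Cs_j\qquad\text{and}\qquad\|T\phi_j\|_\infty\le Cs_j^{d+3}.$$
The last bound holds because any $t$ is at distance less than $r_j/2$ from at most one center.

\smallskip
\noindent\emph{Step 3: conclusion.} Set $f_Q=\sum_{j\ge l}\partial_y^2\phi_j$. Since $\phi_l$ is a single block and $\rho_l\ge s_l$, the two norm bounds hold. On $\Lambda_j$, for $j\ge l$,
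$$\Big|\one_Q-\sum_{i\ge l}T\phi_i\Big|=\Big|F_{j+1}-\sum_{i>j}T\phi_i\Big|\le Cs_{j+1}^{d+3}.$$
Thus the left-hand side of \eqref{eq:kill} vanishes on $\Lambda$. By Lemma~\ref{le:margin}, it is at most $CV_{\nu_1}$ on each set $\Lambda_j\setminus\Lambda_{j+1}$ with $j\ge l$. Outside $\Lambda_l$ it is at most $Cs_l^{-2}$, while $V_{\nu_1}\ge\kappa s_l^{d+2}$.
\end{proof}

\subsection{One source for all scales}

\begin{proposition}\label{pr:scales}
Let $l_j$ and $N_j$ be positive integers such that
$$\sum_j\frac1{M_{l_j}}<1,\qquad N_{j+1}\ge2N_j,\qquad\sum_jN_j^{-1/2}s_{l_j}^{-d-4}<\infty .$$
Let $\pi_j$ be a probability vector on $\{1,\dots,N_j\}$. For every design $q$ with two codewords there is a probability measure $\nu$ on $B_\varrho$ such that
$$\sum_n\pi_j(n)J_n(q,\nu)\ge\kappa\,N_j^{-1/2}\,s_{l_j}^{3/2}\,M_{l_j}^{-1-\gamma}\qquad\text{for all }j .$$
\end{proposition}

\begin{proof}
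Put $h_j=\sigma N_j^{-1/2}s_{l_j}^{3/2}$. For cubes $Q_j$ of level $l_j$, to be chosen below, let
$$\nu^{(j)}=\nu_1-\sum_{i<j}h_if_{Q_i}\,dx\qquad\text{and}\qquad\nu=\nu_1-\sum_ih_if_{Q_i}\,dx .$$
Fix $\kappa_0$ with $\nu_1\ge2\kappa_0\,dx$ on $B_3$. By Lemmas~\ref{le:margin} and \ref{le:kill}, we can choose $\sigma>0$ so small that, whatever the cubes are, $\sum_ih_i\|f_{Q_i}\|_\infty\le\kappa_0$, $V_{\nu_1}\ge2h_j$ outside $\Lambda_{l_j}$, and
$$\Big|V_\nu-V_{\nu_1}-2|e_d|\sum_ih_i\one_{Q_i}\Big|\le\tfrac12V_{\nu_1}.$$
So $V_\nu\ge0$, and $V_\nu$ vanishes on $\Lambda\setminus\bigcup_iQ_i$. This set is non-empty because $\sum_i1/M_{l_i}<1$. Moreover, $V_\nu\ge h_j$ both on $Q_j$ and outside $\Lambda_{l_j}$. By Lemma~\ref{le:pair},
\begin{equation}\label{eq:hurt}
\Delta_\nu(c)\ge h_j\qquad\text{if }H_c\in Q_j\text{ or }H_c\notin\Lambda_{l_j}.
\end{equation}

We choose the cubes inductively. Given $Q_1,\dots,Q_{j-1}$, draw $n$ from $\pi_j$ and let $c$ be the output of $q_n$ on a sample from $\nu^{(j)}$. By the pigeonhole principle, there is a cube $Q_j$ for which the event in \eqref{eq:hurt} has probability at least $1/M_{l_j}$.

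Whatever the later choices are, the density of $\nu^{(j)}-\nu$ has $L^2$ norm at most $C\sum_{i\ge j}N_i^{-1/2}\le CN_j^{-1/2}$. By Lemma~\ref{le:change}, applied with $N_j$ samples, the same event has probability at least $\kappa M_{l_j}^{-1-\gamma}$ under $\nu$.
\end{proof}

Fix $C_2>\sum_jj^{-1-\gamma}$, and let $l_j$ be the least level with $M_{l_j}\ge C_2j^{1+\gamma}$. By \eqref{eq:count} and minimality,
$$M_{l_j}\le s_{l_j}^{-d}=s_{l_j-1}^{-d(1+\gamma)}\le Cj^{(1+\gamma)^2/(1-5\gamma)} .$$
So the proposition applies to any sequence with $N_{j+1}\ge2N_j$. It gives the lower bound
$$\kappa\,N_j^{-1/2}\,j^{-b(\gamma)},\qquad b(\gamma)=\frac{(1+\gamma)^2}{1-5\gamma}\,(\beta_d+\gamma).$$

For $(a)$, choose $\gamma$ with $b(\gamma)<\beta$, take $N_j=2^j$, and let $\pi_j$ be uniform. Then $R_{2^j}\ge\kappa2^{j/2}j^{-b(\gamma)}$, and the monotonicity of $R_N$ gives the assertion for all large $N$.

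For $(b)$, let $N_j$ grow so fast that $a_{N_j}j^{b(\gamma)}\to0$. Take $\pi_j$ concentrated at $N_j$ for the first assertion, and uniform for the second. This proves Theorem~\ref{teo:B}.

\section{Proof of Theorem~\ref{teo:C}}\label{se:C}

The design selects at random among the codebooks that look nearly optimal. Before doing so, it discards those whose empirical distortion exceeds the value interpolated from the other candidates.

\subsection{Interpolation of losses}

\begin{lemma}\label{le:interp}
For large $r$, put $w(r)=C_3r^{-3/(2d)}(\log r)^{3/2}$, where $C_3=C_3(k,d)\ge1$ is sufficiently large. Let $\omega$ be any source, let $c^0,\dots,c^r$ be any codebooks, and set $v_i=(\ell_{c^i},1)\in L^2(\omega)\oplus\RR$. For at least $99\%$ of the indices $i$, there are numbers $(a_j)_{j\ne i}$ with
$$\sum_{j\ne i}a_j^2\le1\qquad\text{and}\qquad\Big\|v_i-\sum_{j\ne i}a_jv_j\Big\|\le w(r).$$
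\end{lemma}

\begin{proof}
Define a random affine function $h$ on $\RR^d$ as follows. With probability $1/2$, choose one of the codebooks $c$ and two indices $i,i'$ uniformly, and let $h(x)=|x-c_i|^2-|x-c_{i'}|^2$. Otherwise let $h(x)$ be a uniformly chosen coordinate of $x$ minus a uniform point of $[-1,1]$. The pseudometric
$$\mathsf d(x,x')=\PP\big(\operatorname{sign}h(x)\ne\operatorname{sign}h(x')\big)$$
satisfies $\mathsf d(x,x')\ge|x-x'|/(4d)$ on $B$.

Let $s\ge2$, and suppose that $m$ points have mutual $\mathsf d$-distances greater than $1/s$. By a union bound, some $\lceil2s\log m\rceil$ affine functions give them distinct sign patterns. Since $p$ affine functions have at most $C(1+p)^d$ sign patterns, we get $m\le C(s\log s)^d$. Take a maximal such set $x_1,\dots,x_m$, and partition $B$ into Borel sets $P_1,\dots,P_m$ with $\mathsf d(x,x_p)\le1/s$ on $P_p$.

For $x\in P_p$, let $\tilde\ell_c(x)$ be the squared distance from $x$ to a fixed codeword of $c$ nearest to $x_p$. Then
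$$|\ell_c(x)-\tilde\ell_c(x)|\le8|x-x_p|\le32d/s .$$
For fixed $x$, the difference is non-zero for at most a fraction $2k^2/s$ of the codebooks. Moreover, $\tilde\ell_c(x)-|x|^2$ is affine on each $P_p$. Hence the vectors $v_i$ have mean square distance at most $u^2:=Cs^{-3}$ from a subspace of dimension $m_1\le(d+1)m+2$. We take $s=\kappa r^{1/d}/\log r$, with $\kappa$ so small that $m_1\le(r+1)/400$.

Let $W$ be the Gram matrix of the $v_i$. Its eigenvalues beyond the $m_1$ largest have sum at most $(r+1)u^2$. Put $\theta=400u^2$ and $P=\theta(W+\theta\,\mathrm{Id})^{-1}$. Then
$$\operatorname{tr}(\mathrm{Id}-P)\le m_1+(r+1)u^2/\theta\le(r+1)/200 .$$
So $P_{ii}\ge1/2$ for at least $99\%$ of the indices. For such an $i$, let $z$ be the $i$-th column of $P$ divided by $P_{ii}$. Then $z_i=1$ and
$$\Big\|\sum_jz_jv_j\Big\|^2+\theta|z|^2=\theta/P_{ii}\le2\theta .$$
The numbers $a_j=-z_j$ have the required properties.
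\end{proof}

\subsection{The design}
Given $2n$ or $2n+1$ observations, form two independent samples of size $n$, with empirical measures $\mu_n'$ and $\mu_n$. Let $L$ be the power of two with $2^L\le n<2^{2L}$. For small $L$ the design is arbitrary. For large $L$, put
$$\ep=n^{-1/2},\quad\lambda=\log L,\quad\eta=\lambda^3/L,\quad r=\lfloor1/(100\eta)\rfloor,\quad w=w(r).$$
Then
\begin{equation}\label{eq:w}
L^{-3/2}\le w\le CL^{-3/(2d)}\lambda^6 .
\end{equation}

Cover $B^k$ by at most $L^C$ closed \emph{cells} $I$ of diameter at most $L^{-20}$, with marked points $c_I$. These choices depend only on $L$. Let $\hat c_I$ minimize $D_{\mu_n}$ on $I$, and define
$$y_I=D_{\mu_n}(\hat c_I)-\min D_{\mu_n},\qquad\hat{\mathcal A}=\{I:y_I\le3\lambda\ep\}.$$
The set $\hat{\mathcal A}$ is never empty. Put $v_I=(\ell_{c_I},1)\in L^2(\mu_n')\oplus\RR$.

A tuple of cells $(I_0;I_1,\dots,I_r)$ is \emph{predictable} if $\|v_{I_0}-\sum_{j\ge1}a_jv_{I_j}\|\le w$ for some $a$ in the Euclidean unit ball of $\RR^r$. In that case we fix the $a$ of least norm, which depends only on $\mu_n'$. The tuple \emph{passes} if it is predictable and
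$$y_{I_0}-\sum_{j\ge1}a_jy_{I_j}\le4\lambda w\ep .$$
A cell $I_0\in\hat{\mathcal A}$ is \emph{approved} if the tuple passes for at least half of the choices of $(I_1,\dots,I_r)\in\hat{\mathcal A}^r$. The design outputs $\hat c_I$ for a uniformly chosen approved cell $I$. If no cell is approved, it uses any $I\in\hat{\mathcal A}$.

The output always has redundancy at most $3\lambda\ep+2\ep\sup|G_n|$. By Lemma~\ref{le:chain},
\begin{equation}\label{eq:crude}
\big(\EE\,\Delta_\mu(\text{output})^2\big)^{1/2}\le C\lambda\ep .
\end{equation}

\subsection{Quiet sample sizes}
Fix a source $\mu$. Let $\theta_I=\min_{c\in I}\Delta_\mu(c)$, and consider the deterministic sets
$$\mathcal S=\{I:\theta_I\le\ep L^{-10}\}\qquad\text{and}\qquad\mathcal A=\{I:\theta_I\le6\lambda\ep\}.$$
We call $n$ \emph{quiet} if $|\mathcal S|\ge(1-\eta)|\mathcal A|$.

\begin{lemma}\label{le:quiet}
If $n$ is large and quiet, then $J_{2n}=J_{2n+1}\le C\ep L^{-\beta_d}\lambda^{10}$.
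\end{lemma}

\begin{proof}
Call a predictable tuple \emph{noisy} if $|G_n(c_{I_0})-\sum_ja_jG_n(c_{I_j})|>\lambda w$. We claim that the following hold with probability at least $1-L^{-20}$:
\begin{itemize}
\item[(i)] $|G_n(c)|\le\lambda$ and $|G_n(c)-G_n(c_I)|\le L^{-19}$ whenever $c\in I$;
\item[(ii)] $\big|\int\ell_{c_I}\ell_{c_{I'}}\,d(\mu_n'-\mu)\big|\le n^{-1/3}$ for all $I,I'$;
\item[(iii)] for each $I_0$, at most $1\%$ of the $(I_1,\dots,I_r)\in\mathcal S^r$ give a noisy tuple.
\end{itemize}
For (i) we use Lemma~\ref{le:chain}, and for (ii) Hoeffding's inequality. For (iii), condition on a first sample that satisfies (ii). A predictable tuple has $\sum|a_j|\le L$, so the function $f=\ell_{c_{I_0}}-\sum a_j\ell_{c_{I_j}}$ satisfies
$$\|f\|_\infty\le4(1+L)\qquad\text{and}\qquad\int f^2d\mu\le w^2+(1+L)^2n^{-1/3}\le2w^2 .$$
Since $n\ge2^L$, Bernstein's inequality shows that the tuple is noisy with probability at most $2e^{-\lambda^2/5}$. By Markov's inequality and a union bound over $I_0$, item (iii) fails with probability at most $200L^Ce^{-\lambda^2/5}=o(L^{-20})$. This proves the claim. By \eqref{eq:crude} and the Cauchy--Schwarz inequality, the exceptional event contributes at most $C\lambda\ep L^{-10}$ to $J_{2n}$.

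Assume (i)--(iii), and put $b=\min D_\mu-\min D_{\mu_n}$. By (i), $|b|\le\lambda\ep$ and
\begin{equation}\label{eq:y}
|y_I-\theta_I+\ep G_n(c_I)-b|\le\ep L^{-19},\qquad\Delta_\mu(\hat c_I)\le\theta_I+2\ep L^{-19}.
\end{equation}
Hence $\mathcal S\subset\hat{\mathcal A}\subset\mathcal A$, and so $|\mathcal S|\ge(1-\eta)|\hat{\mathcal A}|$.

Call a tuple \emph{clean} if $I_1,\dots,I_r\in\mathcal S$ and it is not noisy. Since $(1-\eta)^r\ge0.99$, for each $I_0$ at least $98\%$ of the choices in $\hat{\mathcal A}^r$ are clean. The last coordinate of the vectors $v_I$ ensures that $|1-\sum a_j|\le w$ for a predictable tuple. Thus \eqref{eq:y} and \eqref{eq:w} give, for every clean predictable tuple,
\begin{equation}\label{eq:test}
\Big|y_{I_0}-\sum_ja_jy_{I_j}-\theta_{I_0}\Big|\le\ep L^{-9}+2\lambda w\ep+(1+L)\ep L^{-19}\le3\lambda w\ep .
\end{equation}

This has two consequences. First, an approved cell $I_0$ has a tuple that both passes and is clean. Therefore $\theta_{I_0}\le7\lambda w\ep$.

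Second, many cells are approved. By Lemma~\ref{le:interp} and symmetry, at least $99\%$ of the tuples in $\hat{\mathcal A}^{r+1}$ are predictable. So, for at least $90\%$ of the cells $I_0\in\hat{\mathcal A}$, at least $90\%$ of the choices in $\hat{\mathcal A}^r$ are predictable. If such a cell belongs to $\mathcal S$, then all its clean predictable tuples pass by \eqref{eq:test}, and it is approved. At least half of $\hat{\mathcal A}$ is thus approved, and the selected cell lies outside $\mathcal S$ with probability at most $2\eta$.

Altogether, $J_{2n}\le14\eta\lambda w\ep+C\lambda\ep L^{-10}$, and \eqref{eq:w} finishes the proof.
\end{proof}

\subsection{Conclusion}
It remains to find a long interval of quiet integers. Fix a large power of two $L$, and let $N_i=2^LL^{40i}$ for $1\le i<L/(40\log_2L)$. If $N_iL^{-10}\le n\le N_i$, then both thresholds $\ep L^{-10}$ and $6\lambda\ep$ lie in
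$$T_i=\big[N_i^{-1/2}L^{-10},\ N_i^{-1/2}L^6\big].$$
These intervals are disjoint, and there are at least $\kappa L/\lambda$ of them. The function $s\mapsto\log\#\{I:\theta_I\le s\}$ is non-decreasing for $s\ge0$, with values in $[0,C\lambda]$. On some $T_i$ it therefore increases by at most $C\lambda^2/L\le\eta$.

For this $i$, write $N=N_i$. Every $n\in[NL^{-10},N]$ is quiet. Using Lemma~\ref{le:quiet} for these $n$, and \eqref{eq:crude} for the smaller ones, we obtain
$$R_{2N}\le C\sqrt N\,L^{-\beta_d}\lambda^{10}+C\lambda\sqrt N\,L^{-5}\le C\sqrt N\,L^{-\beta_d}\lambda^{10}.$$
Since $\log N$ is comparable to $L$, and $L$ is arbitrarily large, Theorem~\ref{teo:C} follows.

\end{document}
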